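# Multicritical Yang–Lee singularities beyond the series $\mathcal M(2,2n+3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the unitary minimal models $\mathcal M(p,p+1)$ with imaginary couplings for their $\mathbb Z_2$ odd fields. The infrared fixed points proposed so far, on numerical and Landau–Ginzburg grounds, are the models $\mathcal M(2,2n+3)$. We show analytically that there are more. In flat space at large $p$ we solve the one-loop renormalisation group equations of the infinitely many nearly marginal fields. We find $PT$-symmetric flows whose infrared spectra are those of $\mathcal M(p+1-n_1,p+1-n_2)$, for any fixed $n_1>n_2\ge0$. For the Tricritical Ising Model coupled to planar gravity we obtain the complete list of non-unitary classes: $\mathcal M(2,5)$, $\mathcal M(2,7)$ and a third one, $\mathcal M(3,5)$, occur, while $\mathcal M(2,9)$ does not.

## 1 Introduction

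A renormalisation group (RG) fixed point is characterised in part by the other fixed points to which it can flow. In two dimensions the basic examples are the minimal models $\mathcal M(p,q)$, with $p<q$ coprime. Their scaling dimensions and effective central charge are

$$\Delta=\frac{k^2-(q-p)^2}{2pq},\quad k=|rq-sp|,\qquad c_{\rm eff}=1-\frac6{pq}.\tag{1.1}$$

The unitary models $\mathcal M(p,p+1)$ describe the multicritical Ising points. An imaginary magnetic field drives the first of them to the Yang–Lee edge singularity $\mathcal M(2,5)$ [1].

Which fixed points can be reached from the others? Lencsés, Miscioscia, Mussardo and Takács [2] found two classes numerically in the Tricritical Ising Model, $\mathcal M(2,5)$ and $\mathcal M(2,7)$, and conjectured that the series continues as $\mathcal M(2,2n+3)$. We obtain two analytic results which enlarge this picture.

**A. Flat space, large $p$.** Fix integers $n_1>n_2\geq0$. At leading order in $1/p$ there is an explicit flow out of $\mathcal M(p,p+1)$, with real even and imaginary odd couplings, which realises

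$$\mathcal M(p,p+1)\longrightarrow\mathcal M(p+1-n_1,\;p+1-n_2)\tag{1.2}$$

when the labels on the right are coprime. The endpoint is identified by its effective central charge and two infinite towers of levels. It is non-unitary whenever $n_1-n_2\ge2$.

**B. Fluctuating surfaces, $p=4$.** The non-unitary critical points of the $PT$-symmetric Tricritical Ising Model coupled to planar gravity are exactly of the types $\mathcal M(2,5)$, $\mathcal M(2,7)$ and $\mathcal M(3,5)$. The last is an endpoint of a line of $\mathcal M(2,7)$ points.

Result A is a calculation in conformal perturbation theory, with $p\to\infty$ taken before the infrared limit. Result B is proved without approximation from the string equations. We do not prove the flat-space flows to $\mathcal M(2,2n+3)$.

Section 2 recalls earlier work, and Section 3 sets up the large-$p$ expansion. Sections 4 and 5 derive results A and B, and Section 6 contains our conclusions. Technical steps are collected in two appendices.

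## 2 Yang–Lee multicriticality and $PT$ symmetry

When the odd couplings are imaginary and the even ones real, spin reversal combined with complex conjugation is a symmetry, called $PT$. If it is unbroken, $c_{\rm eff}$ decreases along the flow [3]. Starting from $\mathcal M(4,5)$, this leaves four non-unitary minimal models [2]:

$$\mathcal M(2,5),\quad\mathcal M(2,7),\quad\mathcal M(2,9),\quad\mathcal M(3,5).\tag{2.1}$$

The first two were seen in a spin chain [4] and by Hamiltonian truncation [2]. Later work [5] argued that no further fixed point can be reached by additional tuning. The Landau–Ginzburg description is still debated: $i\varphi^5$ is assigned to $\mathcal M(2,9)$ in [5] and to $\mathcal M(2,7)$ in [6], while in the functional RG approximation of [7] this fixed point does not survive down to two dimensions.

The analytically controlled flows are of another kind. At large $p$ the field $\phi_{1,3}$ gives $\mathcal M(p,p+1)\to\mathcal M(p-1,p)$ [8]. Lässig extended this to non-unitary models, where it preserves $q-p$, and also included $\phi_{3,1}$ [9]. The symmetry-protected and integrable flows of [10] that end in non-unitary minimal models also start from non-unitary theories.

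On random lattices, the Yang–Lee edge of the Ising model was found exactly in [11], and that of the $O(n)$ model in [12]. These works give the ordinary edge $\mathcal M(2,5)$. We know of no earlier derivation of the non-unitary flows (1.2), or of result B.

## 3 Conformal perturbation theory at large $p$

### 3.1 The operator algebra

We use the coset $SU(2)_{p-2}\times SU(2)_1/SU(2)_{p-1}$ [13], whose large-$p$ limit has been studied in [14]. The primary $\phi_{r,s}$, with $r=2j+1$ and $s=2j'+1$, has

$$\Delta_{r,s}=2(j-j')^2-\tfrac2p\big[j'(j'+1)-j(j+1)\big]+O(p^{-2}).\tag{3.1}$$

Let $\Phi$ be the $SU(2)_1$ multiplet with left and right spin $\ell$ and dimension $2\ell^2$. It is the identity for $\ell=0$, the Wess–Zumino–Witten field for $\ell=\frac12$, and $J^a\bar J^b$ for $\ell=1$. Let $g$ and $g'$ be the group-valued fields at levels $p-2$ and $p-1$.

The spin $(j',j')$ part of $g^{(j)}\otimes\Phi$ equals $g'^{(j')}$ times a coset field. This field is $\phi_{r,s}$ if $|j-j'|=\ell$. If $\ell=1$ and $j=j'$, it is at leading order the normalised descendant $\partial\bar\partial\phi_{r,r}$.

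As $p\to\infty$, correlators of $g$ and $g'$ become Haar integrals. Take a two- or three-point function of the factorisation above, and contract its free indices with $\int dg'\prod_i(g'^{(j'_i)})^{-1}$. One side gives the coset correlator, because an invariant in a product of two or three spins is unique. On the other side, invariance lets us put $g'=1$. Hence the coset fields are represented by

$$\operatorname{Tr}[\psi(g)\Phi],\qquad\psi(g)=\operatorname{Tr}_{V_j}\big[g^{(j)}\Pi_{j'}\big],\tag{3.2}$$

where $\Pi_{j'}$ projects $V_j\otimes V_\ell$ onto spin $j'$. Their correlators are $SU(2)_1$ correlators averaged over $g$.

For $g=e^{i\theta\sigma_3}$, with $0\le\theta\le\pi$, the matrix $\psi$ is diagonal, with entries $\psi_m(\theta)$ for $|m|\le\ell$. Let $\mathcal D$ be the operator with eigenvalue $j'(j'+1)-j(j+1)$ on (3.2).

### 3.2 RG equations and finite size spectrum

We perturb by all the nearly marginal fields, $\operatorname{Tr}[\lambda(g)J\bar J]$, with couplings of order $1/p$. They are $\phi_{r,r+2}$, $\phi_{r+2,r}$ and $\partial\bar\partial\phi_{r,r}$. The renormalised couplings of the strongly relevant fields are set to zero.

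At first order the perturbation acts on the states (3.2) through the zero modes of the currents, as $\psi\mapsto\lambda_{ab}S_a\psi S_b$. Here $S_a$ are the spin-$\ell$ matrices. Put $t=\frac2p\ln R$, where $R$ is the circumference of the cylinder, and absorb a factor proportional to $1/p$ into $\lambda$. The scaled gaps $\Delta=R(E-E_0)/2\pi$ and the one-loop flow are then

$$\Delta=2\ell^2-\tfrac2p\operatorname{spec}\mathcal D_\lambda,\qquad\mathcal D_\lambda\psi=\mathcal D\psi-2\lambda_{ab}S_a\psi S_b,\qquad\dot\lambda=\tfrac12(\mathcal D+\mathcal D_\lambda)\lambda.\tag{3.3}$$

Constant $\lambda$ is the coupling of $\phi_{1,3}$. It obeys $\dot\lambda=2\lambda-2\lambda^2$, with the fixed point of [8] at $\lambda=1$.

For general $\lambda$, with entries $\lambda_+,\lambda_0,\lambda_-$, define $v_\pm=1+(e^{\pm2i\theta}-1)\lambda_\pm$. Appendix A shows that the flow is

$$(\partial_t\pm i\partial_\theta)v_\pm=-2\lambda_0v_\pm,\qquad\dot\lambda_0=\frac{1-v_+v_-}{2\sin^2\theta},\tag{3.4}$$

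with $v_\pm=1$ at $\theta=0,\pi$. These are Witten's equations for spherically symmetric Yang–Mills instantons [15], here on $\mathbb R\times S^3$.

The Zamolodchikov metric is $\frac2\pi\int\sin^2\theta\,(\delta\lambda_0^2+2\,\delta\lambda_+\delta\lambda_-)\,d\theta$. In this metric, (3.4) is the gradient flow of

$$U=\frac1\pi\int_0^\pi\Big[\lambda_0(1-v_+v_-)-\tfrac i4(v_-v_+'-v_+v_-')\Big]d\theta .\tag{3.5}$$

The light levels, with $\ell=0$, have gaps $(r^2-1)/2p^2$. The perturbation acts on them only at order $p^{-3}$, for two reasons. Its matrix elements between them are suppressed by $1/p$ for each chirality, and the second-order shift due to a marginal field vanishes.

The ground state therefore stays isolated, and its Casimir energy is given by the usual third-order formula [8], which is linear in the potential of the flow. We normalise it at $\lambda=1$, where $U=1$ and the central charge drops by $12/p^3$:

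$$c_{\rm eff}(t)=c_{\rm UV}-\frac{12}{p^3}U(t)+O(p^{-4}).\tag{3.6}$$

## 4 Multicritical Ising field theories in imaginary magnetic field

### 4.1 The RG flows

We follow Witten's reduction to the Liouville equation, but allow complex solutions. Let $\omega=e^{t+i\theta}$ and $\bar\omega=e^{t-i\theta}$, and define

$$A=(1+i\omega)^{n_1},\qquad B=(1-i\omega)^{n_2},\qquad K=\frac{A(\omega)B(\bar\omega)-A(\bar\omega)B(\omega)}{\omega-\bar\omega},\qquad\mathcal W=A'B-AB'.$$

The polynomial $K$ never vanishes for real $t$ and $\theta$. For $\operatorname{Im}\omega>0$ we have $|1+i\omega|<|1+i\bar\omega|$ and $|1-i\bar\omega|<|1-i\omega|$, so the two terms in its numerator have different moduli. For real $\omega$,

$$K=\mathcal W=i(1+i\omega)^{n_1-1}(1-i\omega)^{n_2-1}\big[n_1+n_2-i(n_1-n_2)\omega\big]\ne0.$$

We can therefore set $\chi=\int_{-\infty}^t\partial_\theta\ln K\,dt$ and

$$v_+=e^{i\chi}\frac{\mathcal W(\omega)}K,\qquad v_-=e^{-i\chi}\frac{\mathcal W(\bar\omega)}K,\qquad\lambda_0=\tfrac12(\partial_\theta\chi+\partial_t\ln K).\tag{4.1}$$

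The equations for $v_\pm$ in (3.4) follow from $(\partial_t+i\partial_\theta)\omega=0$ and $\dot\chi=\partial_\theta\ln K$. The equation for $\lambda_0$ is the identity

$$(\partial_t^2+\partial_\theta^2)\ln K=\frac{1-\mathcal W(\omega)\mathcal W(\bar\omega)/K^2}{\sin^2\theta}.$$

It follows from $\partial_\omega\partial_{\bar\omega}\ln[f(\omega)-f(\bar\omega)]=f'(\omega)f'(\bar\omega)/[f(\omega)-f(\bar\omega)]^2$, applied to $f=A/B$ and to $f=\omega$.

Since $K$ is even about $\theta=0$ and $\theta=\pi$, the function $\chi$ vanishes there and the boundary conditions hold. Near $t=-\infty$, $\lambda$ is a power series in $e^t$ without constant term. The flow thus leaves $\mathcal M(p,p+1)$ along the relevant fields $\phi_{r,r+2}$.

The relations $\overline{A(-\bar\omega)}=A(\omega)$ and $\overline{B(-\bar\omega)}=B(\omega)$ give $\overline{\lambda_m(\pi-\theta)}=\lambda_m(\theta)$. Under the same operation the basis functions (3.2) acquire the sign $(-1)^{2j}$, which is their $\mathbb Z_2$ parity. The even couplings are therefore real and the odd ones imaginary.

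### 4.2 The infrared spectrum

Put $\kappa=n_1-n_2$ and $N=n_1+n_2-1$. As $t\to\infty$,

$$e^{-Nt}K\to C\,\frac{\sin\kappa\theta}{\sin\theta},\qquad e^{-Nt}\mathcal W(\omega)\to C\kappa\,e^{iN\theta},\tag{4.2}$$

where $C$ is a nonzero constant. The convergence is locally uniform in complex $\theta$, with errors $O(e^{-t})$.

One zero of $K$ approaches each point $\theta=\pi l/\kappa$, for $l=1,\dots,\kappa-1$. It never crosses the real axis, so for large $t$ it stays on one side. We deform $[0,\pi]$ to a fixed path $\Gamma$ passing each of these points on the other side. On $\Gamma$ the limit $t\to\infty$ is uniform.

**Central charge.** Using (3.4) in (3.5) gives

$$U=\frac1{4\pi}\,\partial_t\int_\Gamma\big(2\ln K+v_+v_-\big)\,d\theta\ \longrightarrow\ \frac N2,\qquad c^{\rm IR}_{\rm eff}=c_{\rm UV}-\frac{6N}{p^3}.\tag{4.3}$$

**Levels near $\Delta=\frac12$.** For $\ell=\frac12$, write $\psi_{\pm1/2}=e^{\mp i\theta/2}\eta_\pm/\sin\theta$. Then (A.1) becomes

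$$2(\mathcal D_\lambda\eta)_\pm=\mp i\eta_\pm'-\lambda_0\eta_\pm\pm\frac{iv_\pm}{\sin\theta}\,\eta_\mp ,$$

with $\eta$ regular at both ends. Rotating $\eta_\pm$ by $e^{\pm i(\chi+N\theta)/2}$ removes $\chi$ and leaves the spectrum unchanged. The coefficients are then meromorphic in $\theta$, and on $\Gamma$ the operator tends to

$$\mp i\eta_\pm'\pm\frac{i\kappa}{\sin\kappa\theta}\,\eta_\mp .$$

With $\vartheta=\kappa\theta$, substitution shows that the solution regular at $0$, with eigenvalue $\kappa(z+\frac12)$, is

$$\eta_\pm=\frac{\mp i}{z(z+1)}\Big[z\,e^{\pm i(z+1/2)\vartheta}-e^{\mp i\vartheta/2}\,\frac{\sin z\vartheta}{\sin\vartheta}\Big].$$

It is single valued, and it is regular at $\theta=\pi$ exactly when $\sin(\pi\kappa z)/z(z+1)=0$.

The eigenvalues at finite $t$ are the zeros of the Wronskian of the solutions regular at the two ends. This entire function of the eigenvalue converges locally uniformly, so by Hurwitz's theorem its zeros converge. The infrared levels are

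$$\Delta=\frac12-\frac1p\Big(n+\frac\kappa2\Big),\qquad n\in\mathbb Z,\quad n\neq0,-\kappa,\tag{4.4}$$

each with multiplicity one.

**Identification.** In $\mathcal M(p',q')$, every positive $k<p'+q'$ not divisible by $p'$ or $q'$ labels exactly one primary. Let $p'\simeq p$. We compare three sets of data with (1.1).

- Small $k$ gives the gaps $(k^2-1)/2p^2$, which are the light levels of Section 3.2.
- The labels $k=p'-n$ give (4.4), including its two missing levels $k=p'$ and $k=q'$, precisely when $q'-p'=\kappa$.
- The effective central charge agrees with (4.3) precisely when $p'+q'=2p+1-N$.

The last two conditions give $p'=p+1-n_1$ and $q'=p+1-n_2$, which is result A. When these integers have a common factor, the formulae above still hold, but we do not identify the endpoint.

### 4.3 The simplest flows

The choice $(n_1,n_2)=(2,1)$ gives $U\to1$ and the known endpoint $\mathcal M(p-1,p)$.

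The first new flow is $(n_1,n_2)=(2,0)$, for which $K=2i(1+ie^t\cos\theta)$. The integrals in (4.3) are elementary:

$$c_{\rm eff}(t)=c_{\rm UV}-\frac3{p^3}(1-u)^2(2+u),\qquad u=(1+e^{2t})^{-1/2}.$$

This decreases monotonically, by half as much as along the $\phi_{1,3}$ flow. For even $p$ the endpoint is $\mathcal M(p-1,p+1)$. Extrapolation to $p=4$ suggests $\mathcal M(4,5)\to\mathcal M(3,5)$, which we now establish on fluctuating surfaces.

## 5 Tricritical Ising model on fluctuating surfaces

### 5.1 String equations and their singular points

The scaling region of $\mathcal M(4,5)$ coupled to gravity on the sphere is described by polynomials $P$ and $Q$ of degrees 5 and 4 [16]. We take this as the definition of the model. Write

$$P=w^5+5aw^3+5bw^2+5(c+a^2)w+5(d+ab),\qquad\xi=P^{1/5},\qquad Q=\sum_{k=1}^4\frac{g_k}k(\xi^k)_+ ,$$

where $(\cdot)_+$ is the polynomial part and $g_4=1$. At large $w$ one has $Q=\sum_kg_k\xi^k/k-\sum_{l\ge1}h_l\xi^{-l}$. The string equations fix $h_1,h_2,h_3$ and $h_4=-\mu$, where $\mu$ is the cosmological constant:

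$$\begin{aligned}
h_1&=g_4d+g_3c+g_2b+g_1a,\\
h_2&=-g_4(ac+\tfrac12b^2)+g_3(d-ab)+g_2(c-\tfrac12a^2)+g_1b,\\
h_3&=g_4b(a^2-c)+g_3(\tfrac13a^3-ac-b^2)+g_2(d-ab)+g_1c,\\
-\mu&=g_4(ab^2-\tfrac12c^2-\tfrac14a^4)+g_3b(a^2-c)-g_2(ac+\tfrac12b^2)+g_1d.
\end{aligned}\tag{5.1}$$

The couplings $g_3$ and $h_1$ are redundant, reflecting the freedom to add a multiple of $Q$ or a constant to $P$. Up to polynomial redefinitions [17], $g_2$, $g_1$, $h_2$ and $h_3$ couple to the vacancy density, subleading magnetisation, energy and magnetisation.

Spin reversal is $w\to-w$, and the unitary theory is real in the variable $iw$. Real couplings in (5.1) therefore describe the $PT$-symmetric region.

The *physical branch* is the solution that approaches the unperturbed theory as $\mu\to+\infty$. On it $a\simeq(4\mu)^{1/4}$, while $b/a^{3/2}$, $c/a^2$ and $d/a^{5/2}$ tend to zero.

The partition function at fixed area is an inverse Laplace transform in $\mu$, so large areas are governed by the rightmost singularity of this branch. We call a real singularity $\mu_c$ *dominant* if the branch is analytic in a sector $|\arg(\mu-\mu_c)|<\frac\pi2+\delta$ with $\delta>0$. This is the analogue of a $PT$-unbroken ground state.

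Any variation at fixed $g_k,h_1,h_2,h_3$ obeys

$$P'\,\delta Q-Q'\,\delta P=5\,\delta\mu ,\tag{5.2}$$

because the left side is a polynomial equal to $-P'\sum_l\delta h_l\,\xi^{-l}$. Hence the Jacobian of (5.1) is singular only where $P'$ and $Q'$ have a common zero, that is, at a cusp of the curve $(Q,P)$. Conversely, a solution analytic in $\mu$ has no cusp.

A cusp of the form $(x^{p'},x^{q'})$, after subtracting from one coordinate a polynomial in the other, describes $\mathcal M(p',q')$ coupled to gravity [16]. To list the possibilities, place the cusp at $x=0$ and drop constants:

$$4Q=x^4+f_3x^3+f_2x^2,\qquad P=x^5+e_4x^4+e_3x^3+e_2x^2.$$

Subtracting a multiple of $Q$ from $P$ removes the term of $P$ with the same order as $Q$. There are three cases.

- If $f_2\ne0$, set $e_2=0$. The type is $(2,3)$ unless $e_3=0$. It is then $(2,5)$ unless $f_2=2f_3e_4$, and then $(2,7)$ unless $3f_3^2+4f_2=0$. In the remaining case it is $(2,9)$, by (5.8) below.
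- If $f_2=0\neq f_3$, set $e_3=0$. The type is $(2,3)$ if $e_2\ne0$. Otherwise it is $(3,4)$ if $e_4\neq0$, and $(3,5)$ if $e_4=0$.
- If $f_2=f_3=0$, set $e_4=0$. For $e_2\neq0$ the type is $(2,5)$ or $(2,7)$, and for $e_2=0$ it is $(3,4)$ or $(4,5)$.

The non-unitary types are thus exactly the candidates (2.1). It remains to decide which of them lie on the physical branch.

### 5.2 The $\mathcal M(3,5)$ point

Take $g_3=1$ and $g_1=g_2=h_1=h_2=h_3=0$. At $\mu=0$ the equations have the solution $P=w^5$, $Q=w^4/4+w^3/3$, with a $(3,5)$ cusp. After removing the redundant couplings and rescaling, this point is $(g_2,g_1,h_2,h_3)=(-7,10,-143,478)$.

Put $b=-\rho a$, $c=-d=\gamma a^2$ and $\sigma=1/\rho$. Then (5.1) reduces to

$$\gamma=\frac{\rho(1-\rho/2)}{1+a},\qquad\frac{\sigma(\sigma-3)}3=\frac1a+\frac{V}{1+a},\qquad V=\sigma-\frac32+\frac1{2\sigma},\tag{5.3}$$

$$\mu=a^3H,\qquad H=a\big(\tfrac14+\tfrac12\gamma^2\big)+\rho(1-\rho-\gamma).\tag{5.4}$$

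Let $\operatorname{Re}a>0$, and let $\sigma=X+iY$ be a root with $X\geq3$. The number $1/(1+a)$ lies in the disc with diameter $[0,1]$. Also $\operatorname{Re}V\ge X-\frac32$ and $|\operatorname{Im}V|\le|Y|$. Therefore

$$\operatorname{Re}\frac V{1+a}\ge\frac{\operatorname{Re}V-|V|}2\ge-\frac{Y^2}{4X-6}.$$

The real part of the equation for $\sigma$ now gives

$$X(X-3)>\frac{4X-9}{4X-6}\,Y^2 .$$

This excludes $X=3$, and it implies $|Y|<X$.

The number of roots with $\operatorname{Re}\sigma>3$ is consequently independent of $a$. As $a\to0^+$, two roots behave as $\pm\sqrt{3/a}$ and the third tends to zero, so this number is one.

The root so defined is analytic for $\operatorname{Re}a>0$ and real for real $a$. It tends to $3$ as $a\to\infty$, so it gives the physical branch. It satisfies

$$|\rho-\tfrac16|<\tfrac16,\qquad|\arg\rho|<45^\circ,\qquad|\gamma|<\tfrac13 .$$

It follows that

$$|\arg(\tfrac14+\tfrac12\gamma^2)|\le\arcsin\tfrac29<15^\circ,\qquad|\arg(1-\rho-\gamma)|\le\arcsin\tfrac35<45^\circ.$$

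Both terms of $H$ thus have positive real part for $|\arg a|<75^\circ$.

We apply the criterion of Appendix B.1 with $\nu=3$, $k=\frac65$ and $\varphi=52.5^\circ$. It shows that $a(\mu)$ is analytic for $|\arg\mu|<94.5^\circ$. The $(3,5)$ point is therefore dominant. Near it $b\simeq-a^{3/2}/\sqrt3$ and $a\propto\mu^{2/7}$, which is the susceptibility exponent of $\mathcal M(3,5)$.

### 5.3 The tricritical line and the critical surface

Consider the couplings for which the curve at $\mu=\mu_c$ is, up to a constant in $Q$,

$$Q=\tfrac14x^4+\tfrac13x^3+\tfrac{10}3\varepsilon x^2,\qquad P=x^5+5\varepsilon x^4,\qquad x=w-\varepsilon.\tag{5.5}$$

For $\varepsilon>0$ the cusp is of type $(2,7)$, and $\varepsilon=0$ is the point of Section 5.2. We show that the cusp is dominant for small $\varepsilon>0$.

First drop the quartic term of $Q$ and scale $\varepsilon$ to 1. Then $(g_4,g_3,g_2,g_1)=(0,1,\frac{14}3,-\frac{11}3)$, and the cusp is at $(a,b,c)=(-2,4,-7)$. The first two equations of (5.1) are linear in $c$ and $d$. Eliminating them gives

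$$a=-2+\tfrac{80}3s,\qquad b=4+\tfrac{80}3s+\tfrac{320}{27}(5+3s-y),\qquad y^2=25+30s+54s^2+45s^3,\tag{5.6}$$

and $\mu-\mu_c=\frac{409600}{2187}(\tau y-n)$, where

$$\tau=10+36s+45s^2,\qquad n=50+210s+378s^2+315s^3 .$$

We take $y>0$ for $s\ge0$. Expanding gives $\tau^2y^2-n^2=135\,s^4\,\Pi$, with $\Pi=175+714s+1155s^2+675s^3$. Hence

$$\mu-\mu_c\propto\frac{s^4}{n/\Pi+\tau y/\Pi}.\tag{5.7}$$

Let $|\arg s|<60^\circ$, and let $f$ be any of the polynomials $n$, $y^2$, $\tau^2$. Then

$$\operatorname{Re}(f\bar\Pi)\ge\sum_{j,k}f_j\Pi_k\,C_{|j-k|}\,|s|^{j+k},\qquad(C_0,\dots,C_4)=(1,\tfrac12,-\tfrac12,-1,-1).$$

In all three cases every power of $|s|$ has a positive coefficient. The closest case is the $|s|^2$ coefficient for $f=y^2$, which is $30\cdot714-\frac12(25\cdot1155+54\cdot175)>0$.

So $n/\Pi$, $y^2/\Pi$ and $\tau^2/\Pi$ have positive real part. The same holds for $\tau y/\Pi$, the geometric mean of the last two. Appendix B.1 with $\nu=4$, $k=\frac32$ and $\varphi=40^\circ$ shows that (5.6) is analytic for $|\arg(\mu-\mu_c)|<100^\circ$.

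Now restore the quartic term, and let $\Sigma$ be the closed sector of half-opening $92^\circ$. Away from $\mu_c$ the branch of Section 5.2 has nonsingular Jacobian, uniformly up to $\mu=\infty$ after rescaling. By the implicit function theorem it persists there for small $\varepsilon$.

Near $\mu_c$, write $\varepsilon=Le$ and $\mu-\mu_c=L^7m$ with $e+|m|=1$, and rescale $w$ by $L$. The equations become polynomial in $(L,e,m)$, with $g_4=L$.

At $L=0$ we have a continuous family of solutions on the compact set $e\geq0$, $m\in\Sigma$, $e+|m|=1$. For $e>0$ it is (5.6), rescaled. As $e\to0$ it tends to $b=-a^{3/2}/\sqrt3$, which is the small-$\mu$ limit of the branch of Section 5.2.

For $m\ne0$ its Jacobian is nonsingular, so it persists for small $L$. At $m=0$ the curve has a single $(2,7)$ cusp for every small $L$. By Appendix B.2, $m$ is then the fourth power of a local coordinate depending analytically on $L$, so the branch persists there too. By local uniqueness the pieces agree on their overlaps. This proves that a line of dominant $\mathcal M(2,7)$ points ends at the $\mathcal M(3,5)$ point.

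Finally, fix such an $\varepsilon$ and add $\delta\,x^4$ to $P$, which turns the cusp into type $(2,5)$. By Appendix B.2, in a local coordinate $X$ that is positive on the physical branch,

$$\mu-\mu_c=C\,X^3(X+\delta')\big(1+O(X)\big),\qquad C>0.$$

Here $\delta'$ is a nonzero multiple of $\delta$ at first order, and we choose its sign to be positive.

For small $X$ with $|\arg X|\le45^\circ$, the logarithmic derivative $3+X/(X+\delta')+O(X)$ has positive real part. The boundary rays are mapped to arguments of modulus at least $135^\circ-O(X)$. The branch is thus analytic in $\Sigma$ near $\mu_c$, and it persists elsewhere for small $\delta$. We obtain a two-parameter family of dominant $\mathcal M(2,5)$ points, bounded by the $\mathcal M(2,7)$ line.

### 5.4 Absence of $\mathcal M(2,9)$

By Section 5.1, the curve with a $(2,9)$ cusp is unique up to scaling, reflection and the redundant shifts. It has no other cusp, so for real couplings and real $\mu$ the cusp is real. We may take $4Q=x^4+4x^3-12x^2$ and $P=x^5-\frac32x^4$. With $T=-Q/3$,

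$$P+\tfrac32T^2+\tfrac1{12}T^3-\tfrac5{288}T^4=\tfrac{11}{324}x^9+\dots\tag{5.8}$$

This coefficient is positive and $Q''(0)<0$. By Appendix B.2, the real solution leaving the cusp towards larger $\mu$ therefore has decreasing $a$.

Add $26Q$ to $P$ and put $x=w-1$. Then $g_3=0$, $g_2=-\frac{77}5$ and $g_1=\frac{176}5$. In the variables $a=g_2+\frac35\alpha$ and $b=g_1-\frac{12}5\beta$, the cusp is at $(\alpha,\beta)=(31,26)$. For $\alpha\neq0$ the first three equations of (5.1) determine $d$ and give

$$c=\frac{3(23991-16\beta^2)}{10\alpha}+\text{(linear in }\alpha),$$

$$F\equiv40\beta^3+\tfrac32\beta\,(2\alpha^3-77\alpha^2-39985)+44\alpha(2001-\alpha^2)=0 .$$

Clearly $F(\alpha,0)>0$ for $0<\alpha\le31$. Moreover,

$$F\big(31+u,\,26-\tfrac u4+\eta\big)=40\eta^3+(3120-30u)\eta^2+(3u^3+171u^2-72u-480)\eta-\tfrac34u^2(u+4)(u+6).$$

At $\eta=0$ this is negative for $-31<u<0$ outside $[-6,-4]$. On that interval, $\eta=-\frac14$ gives $F\le\frac{3300}{16}-588+27<0$. So the cubic has three distinct real roots for all $0<\alpha<31$.

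At the cusp $\partial_\beta F=-480<0$, so the cusp lies on the middle root. This root is a smooth arc over $0<\alpha\le31$. As $\alpha\to0$ it has $\beta\to0$ and $c\to\infty$, while $a$ stays bounded.

A real branch arriving at the cusp from larger $\mu$ is an injective path in the solution set, and it must lie on this arc. It can never have $a\to\infty$, so it is not the physical branch. Thus $\mathcal M(2,9)$ does not occur, which completes the proof of result B.

## 6 Conclusions and outlook

Imaginary magnetic fields produce more universality classes than the series $\mathcal M(2,2n+3)$. At large $p$ in flat space, the one-loop equations give a two-index family of flows, whose non-unitary members all lie outside that series.

For the Tricritical Ising Model on fluctuating surfaces, we have proved the existence of the two classes reported in [2] and the absence of $\mathcal M(2,9)$. We have also found that the tricritical Yang–Lee line ends in $\mathcal M(3,5)$.

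Two points remain open. We have not bounded higher loops uniformly as $t\to\infty$ at fixed $p$. We have also not shown that the $\mathcal M(3,5)$ point of the Tricritical Ising Model survives in flat space. There it would require tuning all three ratios of couplings, and a truncated spectrum should show the gaps $R(E_i-E_0)/4\pi\to\frac1{20},\frac14,\frac45$.

Our results suggest the following conjecture: $\mathcal M(p,p+1)$ has a $PT$-symmetric flow to another minimal model $\mathcal M(p',q')$ exactly when

$$p'\le p,\qquad q'-\lfloor q'/p'\rfloor\le p .$$

This rule gives (1.2) at large $p$, and the three non-unitary classes of Section 5 at $p=4$. For $\mathcal M(2,2n+3)$ it reduces to the range $n\le p-2$ proposed in [2, 5].

## A Radial form of the RG equations

Let $L_a$ be the spin-$j$ matrices, and put $X_a=\operatorname{Tr}_{V_j}[gL_a\Pi_{j'}]$. Since $(\mathbf L+\mathbf S)^2\Pi_{j'}=j'(j'+1)\Pi_{j'}$,

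$$\mathcal D\psi=\ell(\ell+1)\psi+2S_3X_3+S_-X_++S_+X_- .$$

For $g=e^{2i\theta L_3}$ we have $X_3=\psi'/2i$. From $[L_\pm+S_\pm,\Pi_{j'}]=0$ and $L_\pm g=e^{\mp2i\theta}gL_\pm$ we get

$$X_\pm=-\frac{[S_\pm,\psi]}{1-e^{\mp2i\theta}}.$$

The interaction term is

$$\lambda_{ab}S_a\psi S_b=\lambda_0S_3\psi S_3+\tfrac12(\lambda_+S_+\psi S_-+\lambda_-S_-\psi S_+).$$

With $c_m=\ell(\ell+1)-m(m+1)$, these combine into

$$(\mathcal D_\lambda\psi)_m=\big[m^2(1-2\lambda_0)-im(\partial_\theta+\cot\theta)\big]\psi_m+\frac{c_me^{i\theta}v_-\psi_{m+1}-c_{m-1}e^{-i\theta}v_+\psi_{m-1}}{2i\sin\theta}.\tag{A.1}$$

For $\ell=1$, the flow (3.3) therefore reads

$$\dot\lambda_\pm=\big[1\mp i(\partial_\theta+\cot\theta)\big]\lambda_\pm\mp\frac{e^{\mp i\theta}v_\pm\lambda_0}{i\sin\theta},\qquad\dot\lambda_0=\frac{e^{i\theta}\lambda_+-e^{-i\theta}\lambda_-}{i\sin\theta}-2\lambda_+\lambda_- .$$

The operator in square brackets annihilates $e^{\mp i\theta}/\sin\theta$. Substituting $\lambda_\pm=\pm e^{\mp i\theta}(v_\pm-1)/(2i\sin\theta)$ then gives (3.4).

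## B Analytic properties of the physical branch

### B.1 A criterion for dominance

Let $H(s)$ be analytic with positive real part for $|\arg s|<\pi/2k$, and real for $s>0$. Suppose that $0<\varphi<\pi/2k$ and $\nu\cos k\varphi>k$. Then $M=s^\nu H(s)$ has an analytic inverse on $|\arg M|<(\nu-k)\varphi$, which is positive for $M>0$.

To prove this, regard $H$ as a function of $s^k$. It maps the right half-plane to itself and preserves the positive axis. The Schwarz–Pick lemma gives

$$|\arg H|\le k|\arg s|,\qquad|sH'/H|\le\frac{k}{\cos(k\arg s)} .$$

On the strip $|\operatorname{Im}\ln s|\le\varphi$, the real part of $d\ln M/d\ln s$ is therefore bounded below by a positive constant. So $\ln M$ is injective on the strip, and its real part tends to $\pm\infty$ at the two ends. On the edges, $|\operatorname{Im}\ln M|\ge(\nu-k)\varphi$. The image thus contains the strip of that half-width, as claimed.

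### B.2 The branch near a cusp of type $(2,2m+1)$

Suppose that $\gcd(P',Q')=w-w_0$ and $Q''(w_0)\ne0$. By (5.2), any variation preserving $h_1,h_2,h_3$ has $\delta\mu=0$, and $(\delta P,\delta Q)$ is proportional to $(P',Q')/(w-w_0)$.

The solution set is therefore a smooth curve, and the critical value $q$ of $Q$ near $w_0$ is a coordinate on it. When $g_4=1$, comparing the $w^2$ coefficients of $\delta Q$ gives $da/dq=1/Q''(w_0)$.

Write $Q=q+\varsigma\zeta^2$, where $\varsigma$ is the sign of $Q''(w_0)$ and $\zeta$ increases with $w$. Let the parts of $P$ and $w$ that are odd in $\zeta$ be $\sum_jK_j\zeta^{2j+1}$ and $\sum_jl_j\zeta^{2j+1}$, so that $l_0>0$.

Equation (5.2) says that $\partial_qP|_Q=-5\mu'(q)\,\partial_Qw$. Comparing odd powers of $\zeta$ gives

$$K_0=5l_0\,\mu',\qquad K_j'=\varsigma\,(j+\tfrac32)\big(K_{j+1}-K_0\,l_{j+1}/l_0\big).$$

At a $(2,2m+1)$ cusp, $K_0=\dots=K_{m-1}=0$ and $K_m\ne0$. Hence

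$$\mu'(q)\simeq C_m\,K_m\,[\varsigma(q-q_c)]^m,\qquad C_m>0 .$$
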